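\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\cpt}{\mathrm{c}}
\newcommand{\I}{\mathbf I}
\newcommand{\D}{\mathcal D}
\newcommand{\pa}{\partial}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\im}{im}

\title[Currents and singular chains]
{A short proof that integral currents and singular chains have the same homology, via the mapping cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
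Mitsuishi proved that singular homology, singular Lipschitz homology and the homology of compactly supported integral currents are naturally isomorphic on locally Lipschitz contractible metric spaces.
We give a short proof of this theorem.
We show that the mapping cone of either comparison map is acyclic on all open sets at once, by induction on the degree.
The argument needs no cosheaves, \v Cech complexes, refinements of coverings or estimates on fillings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We compare three chain complexes attached to a metric space $X$.
The first is the integral singular complex $S_\bullet(X)$, which sees only the topology.
The second is its subcomplex $S_\bullet^\Lip(X)$ generated by the Lipschitz simplices.
We write $H_\ast^\sing(X)$ and $H_\ast^\Lip(X)$ for their homologies.
Yamaguchi compared them on locally Lipschitz contractible (LLC) spaces, whose definition is recalled in Section~\ref{sec:LLC}.

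\begin{theorem}[\cite{Y}]\label{thm:Y}
If $X$ is LLC, then the inclusion of complexes induces an isomorphism $H_\ast^\Lip(X)\to H_\ast^\sing(X)$.
\end{theorem}

The third complex, $\I_\bullet^\cpt(X)$, consists of the compactly supported integral currents of Ambrosio and Kirchheim \cite{AK}.
We write $H_\ast^\IC(X)$ for its homology.
Integration over simplices defines a chain map $[\,\cdot\,]:S_\bullet^\Lip(X)\to\I_\bullet^\cpt(X)$, which was studied by Riedweg and Sch\"appi.

\begin{theorem}[\cite{RS}]\label{thm:RS}
If $X$ is complete and admits locally strong Lipschitz contractions, then $[\,\cdot\,]_\ast:H_\ast^\Lip(X)\to H_\ast^\IC(X)$ is an isomorphism.
\end{theorem}

Their hypothesis strengthens the LLC-condition: all small subsets must have contractions whose speed is controlled by the diameter.
Mitsuishi removed both this control and the completeness.
The purpose of this paper is to give a simpler proof of his theorem.

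\begin{theorem}[{\cite[Theorem 1.3]{Mi}}]\label{thm:main}
For every LLC metric space $X$, the maps
\[
H_\ast^\sing(X)\longleftarrow H_\ast^\Lip(X)\xrightarrow{\ [\,\cdot\,]_\ast\ }H_\ast^\IC(X)
\]
are isomorphisms. They are natural with respect to locally Lipschitz maps.
\end{theorem}

The space need not be complete, separable or locally compact.
The following consequence is immediate.

\begin{corollary}[\cite{Mi}]\label{cor:main}
Continuous maps between LLC spaces act functorially on $H_\ast^\Lip$ and $H_\ast^\IC$, extending the action of locally Lipschitz maps.
The extended functors are naturally isomorphic to $H_\ast^\sing$, and hence are homotopy invariant.
\end{corollary}

On spaces with a suitable cell structure, such comparisons follow from the Eilenberg--Steenrod axioms; see Wenger \cite{We} and Mongodi \cite{Mo}.
An LLC space, however, need not have the homotopy type of a CW-complex \cite{Mi}.
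Nor does the LLC-condition provide a covering with acyclic intersections, as the usual Mayer--Vietoris argument would require.
Mitsuishi overcomes this with Bredon's cosheaves \cite{Br1,Br2}, in a way related to work of De~Pauw \cite{DP}.
He turns singular chains into a cosheaf by a direct limit of subdivisions.
He then uses the exactness of the \v Cech complex of a flabby cosheaf and a refinement theorem for paracompact spaces.
Injectivity and surjectivity come from two separate chases through the double complexes of a tower of coverings.

We argue as follows.
Let $C(U)$ be the mapping cone of either comparison map over an open set $U$, and suppose that $H_{k-1}(C(U))=0$ for \emph{all} open $U$.
If a $k$-cycle of $C(V\cup W)$ is cut into a piece in $V$ and a piece in $W$, the cut bounds in $V\cap W$, however complicated that set is.
So both pieces can be closed up to cycles.
By compactness, every $k$-cycle is then homologous to a sum of arbitrarily small cycles, and these bound by the LLC-condition.

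The closest earlier argument is that of Riedweg and Sch\"appi \cite[Section 3]{RS}.
They also induct on the degree and on the size of a finite covering, and they repair a cut by means of the previous degree.
Their induction carries bounds for the diameters and positions of all fillings, and it must match slices of currents with subdivisions of chains.
It is carried out once for currents and once more for singular chains.
In our proof, quantifying over open sets replaces the bounds, the mapping cone replaces the matching, and one argument treats both maps.

The individual ingredients are known.
Local isomorphisms, which appear in Definition~\ref{def:local}, go back to Bredon \cite{Br1}, \cite[Chapter VI]{Br2}.
Theorem~\ref{thm:comparison} is an elementary homological counterpart of the principle that quasi-isomorphisms of bounded below complexes of sheaves can be checked on stalks; see \cite{Pe} for a use of that principle in singular cohomology.
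Looking at the lowest nonvanishing degree is a standard device in that setting.
The facts about chains and currents in Sections~\ref{sec:LLC} and~\ref{sec:current} also underlie \cite{RS} and \cite{Mi}.
Our contribution is the short route from these facts to the theorem.
We do not use Theorems~\ref{thm:Y} and~\ref{thm:RS}, and no step of the proof is quoted from \cite{Mi}.

\subsection{Organization}
Sections~\ref{sec:LLC} and~\ref{sec:current} fix the definitions and verify two properties, first for singular chains and then for currents: chains can be cut along two open sets, and cycles can be filled along a contraction.
Section~\ref{sec:comparison} contains the induction and ends with the proof of Theorem~\ref{thm:main}.
Its first two subsections can be read on their own.
Section~\ref{sec:remarks} treats pairs and finite ranges of degrees.

\section{Local Lipschitz contractibility and singular chains}\label{sec:LLC}

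Let $V\subset U$ be subsets of a metric space $X$.
We say that $V$ is \emph{Lipschitz contractible in} $U$ if there is a Lipschitz map $h:V\times[0,1]\to U$ such that $h_0=h(\cdot,0)$ is the inclusion and $h_1=h(\cdot,1)$ is constant.

\begin{definition}[\cite{Y}, \cite{Mi}]\label{def:LLC}
The space $X$ is \emph{LLC} if every open neighborhood $U$ of every point $x$ contains an open neighborhood of $x$ which is Lipschitz contractible in $U$.
\end{definition}

In \cite{Mi} the neighborhoods are balls centered at $x$ and the contraction ends at $x$.
Such spaces clearly satisfy Definition~\ref{def:LLC}.

For a singular chain $c$, let $\im(c)$ be the union of the images of the simplices having nonzero coefficient in $c$.
For a $0$-chain $c$, let $\varepsilon(c)$ be the sum of its coefficients.
A complex is \emph{acyclic} if its homology vanishes in every degree, including degree $0$.

\begin{lemma}\label{lem:singular}
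Let $F$ be $S_\bullet$ or $S_\bullet^\Lip$, and let $U,V\subset X$ be open.
\begin{enumerate}
\item The complex $F(U\cup V)/(F(U)+F(V))$ is acyclic.
\item Suppose that $V$ is Lipschitz contractible in $U$, and let $c$ be a $k$-cycle of $F(V)$, with $\varepsilon(c)=0$ if $k=0$. Then $c$ bounds in $F(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The barycentric subdivision $\mathrm{Sd}$ and the standard chain homotopy from $\mathrm{Sd}$ to the identity send a simplex $\sigma$ to combinations of simplices $\sigma\circ\lambda$ with $\lambda$ affine \cite[proof of Proposition 2.21]{Ha}.
Hence they preserve $F(U)$, $F(V)$ and $F(U\cup V)$, and they act on the quotient.
There $\mathrm{Sd}$ induces the identity on homology, while each element is killed by some power of $\mathrm{Sd}$, by the Lebesgue number lemma.

(2) The prism operator of a Lipschitz contraction $h$ sends $\sigma$ to a combination of simplices $h\circ(\sigma\times\mathrm{id})\circ\lambda$ with $\lambda$ affine \cite[proof of Theorem 2.10]{Ha}.
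These are Lipschitz if $\sigma$ is.
So $c$ is homologous in $F(U)$ to $h_{1\#}c$.
The latter is a reduced cycle in a one-point space, and therefore bounds.
\end{proof}

\section{The chain complex of integral currents}\label{sec:current}

\subsection{Metric currents}
We use the definitions of \cite{AK}.
As in \cite{Mi}, we allow incomplete spaces and require mass measures to be tight.

Let $\D^k(X)$ be the set of tuples $(f,\pi)=(f,\pi_1,\dots,\pi_k)$ of real Lipschitz functions on $X$ with $f$ bounded.
A \emph{$k$-current} is a multilinear functional $T$ on $\D^k(X)$ with three properties.
\begin{itemize}
\item \emph{Continuity}: $T(f,\pi^j)\to T(f,\pi)$ if $\pi^j\to\pi$ pointwise with bounded Lipschitz constants.
\item \emph{Locality}: $T(f,\pi)=0$ if some $\pi_i$ is constant on $\{f\ne0\}$.
\item \emph{Finite mass}: there is a finite tight Borel measure $\mu$ such that $|T(f,\pi)|\le\prod_i\Lip(\pi_i)\int|f|\,d\mu$ for all $(f,\pi)$.
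\end{itemize}
The least such $\mu$ is denoted by $\|T\|$, and its support by $\spt T$.
By tightness, $\|T\|$ is concentrated on $\spt T$.
The functional $T$ extends to bounded Borel functions $f$ by continuity in $L^1(\|T\|)$.
Restriction to a Borel set $E$, push-forward by a Lipschitz map $\phi$, and boundary are given by
\begin{gather*}
(T\lfloor E)(f,\pi)=T(\chi_Ef,\pi),\qquad
\phi_\#T(f,\pi)=T(f\circ\phi,\pi\circ\phi),\\
\pa T(f,\pi)=T(1,f,\pi),
\end{gather*}
with $\pa T=0$ if $k=0$.
We have $\pa\phi_\#=\phi_\#\pa$.
The current $T$ is \emph{normal} if $\pa T$ is again a current; only the finite mass axiom can fail.

A function $\theta\in L^1(\mathbb R^k)$ defines the current $\jump\theta(f,\pi)=\int\theta f\det(D\pi)\,dx$.
For $k\ge1$, a $k$-current $T$ is \emph{integer rectifiable} if
\begin{itemize}
\item[(a)] $\|T\|$ is concentrated on a countably $\mathcal H^k$-rectifiable set and vanishes on $\mathcal H^k$-null Borel sets;
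\item[(b)] for every open $O\subset X$ and every Lipschitz map $\phi:X\to\mathbb R^k$, we have $\phi_\#(T\lfloor O)=\jump\theta$ with $\theta$ integer valued.
\end{itemize}
The integer rectifiable $0$-currents are the finite integer combinations of Dirac masses.
A normal integer rectifiable current is called \emph{integral}.
The integral $k$-currents form a group $\I_k(X)$, and those with compact support form the subgroup $\I_k^\cpt(X)$.

We quote the following basic results. None of them concerns singular homology.

\begin{theorem}[\cite{AK}, \cite{We}]\label{thm:facts}
Let $T$ be a $k$-current in a complete metric space $Z$.
\begin{enumerate}
\item The locality property remains true for bounded Borel functions $f$ \textup{\cite[Theorem 3.5]{AK}}.
\item If $T$ is integral, then so are $\pa T$ and the push-forwards of $T$ by Lipschitz maps to complete spaces \textup{\cite[Theorem 8.6 and Section 4]{AK}}.
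\item If $T$ is integral and $\rho:Z\to\mathbb R$ is Lipschitz, then $T\lfloor\{\rho\le r\}$ is integral for almost every $r$ \textup{\cite[Theorems 5.6 and 5.7]{AK}}.
\item If $k\ge1$ and $T\in\I_k(Z)$ is a cycle with bounded support, then there is $P\in\I_{k+1}(Z\times[0,1])$ with $\pa P=i_{0\#}T-i_{1\#}T$, where $i_t(z)=(z,t)$ \textup{\cite[Theorem 3.2]{We}}.
\end{enumerate}
\end{theorem}

\subsection{Currents with compact support}
The following routine lemma says that a compactly supported current may be regarded as a current in its support.
It is needed already to make $\I_\bullet^\cpt$ a functor for locally Lipschitz maps (cf.\ \cite[Section 3]{Mi}).
It also lets us use Theorem~\ref{thm:facts} when $X$ is incomplete.

\begin{lemma}\label{lem:support}
Let $\iota:K\to X$ be the inclusion of a compact set.
Then $\iota_\#$ is a bijection from $\I_k(K)$ onto $\{T\in\I_k^\cpt(X)\mid\spt T\subset K\}$, and it preserves mass measures.
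\end{lemma}

\begin{proof}
An $L$-Lipschitz function $g$ on $K$ has the $L$-Lipschitz extension
\begin{equation}\label{eq:extension}
x\mapsto\min_{y\in K}\,\bigl(g(y)+L\,d(x,y)\bigr)
\end{equation}
to the completion $\hat X$ of $X$ \cite{Mc}, and truncation makes this extension bounded.
Hence $\iota_\#$ is injective on all functionals.
Clearly it sends currents to currents supported in $K$.

Conversely, let $T$ be a current in $X$ supported in $K$, and let $\hat T$ be its push-forward to $\hat X$.
Given $(f,\pi)\in\D^k(K)$, choose an extension $(\tilde f,\tilde\pi)\in\D^k(\hat X)$ and put
\[
T'(f,\pi)=\hat T(\tilde f,\tilde\pi)=\hat T(\chi_K\tilde f,\tilde\pi).
\]
By Theorem~\ref{thm:facts}(1), this does not depend on the extension, and $T'$ is multilinear and local.
Using \eqref{eq:extension} with $L=\Lip(\pi_i)$ gives the mass bound with the measure $\|T\|$.
Using it with a common $L$ gives continuity, because pointwise convergence of $L$-Lipschitz functions on $K$ is uniform and \eqref{eq:extension} preserves uniform convergence.
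Thus $T'$ is a current with $\iota_\#T'=T$ and $\|T'\|\le\|T\|$.
Since also $\|T\|\le\iota_\#\|T'\|$, the two mass measures agree.

If $T'$ is normal, so is $T$.
Suppose that $T$ is normal and $k\ge1$.
The value $\pa T(f,\pi)=T'(1,f|_K,\pi|_K)$ does not change when $f$ is multiplied by $\max\{0,1-j\,d(\cdot,K)\}$.
Letting $j\to\infty$ in the mass bound shows that $\pa T$ is supported in $K$.
So $\pa T$ is the image of a current in $K$, which is $\pa T'$ by injectivity.
Hence $T'$ is normal.

Finally, condition (a) is the same for $T$ and $T'$, since their mass measures agree.
So is condition (b), since $\phi_\#(T\lfloor O)=(\phi|_K)_\#(T'\lfloor(O\cap K))$ and Lipschitz maps $K\to\mathbb R^k$ extend to $X$.
The case $k=0$ is clear.
\end{proof}

Thus $\I_\bullet^\cpt(X)$ is the union of the chain complexes $\I_\bullet(K)$ over all compact $K\subset X$.
In particular, $\spt\pa T\subset\spt T$.
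For any subset $U\subset X$, we identify $\I_\bullet^\cpt(U)$ with the subcomplex of currents supported in $U$.
A locally Lipschitz map $\phi$ is Lipschitz on compact sets.
It therefore induces, functorially, a chain map $\phi_\#$ with $\spt\phi_\#T\subset\phi(\spt T)$.

\subsection{Cutting and filling}
The counterpart of Lemma~\ref{lem:singular} is the following.

\begin{lemma}\label{lem:current}
Let $U,V\subset X$ be open.
\begin{enumerate}
\item $\I_\bullet^\cpt(U\cup V)=\I_\bullet^\cpt(U)+\I_\bullet^\cpt(V)$.
\item If $V$ is Lipschitz contractible in $U$, then every cycle of positive degree in $\I_\bullet^\cpt(V)$ bounds in $\I_\bullet^\cpt(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, regard the given current $T$ as a current in $K=\spt T$.

(1) We may assume $K\not\subset V$.
Let $\rho:K\to\mathbb R$ be the distance from the compact set $K\setminus V\subset U$.
For all small $r>0$, the compact sets $\{\rho\le r\}$ and $\{\rho\ge r\}$ lie in $U$ and $V$, respectively.
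Choose such an $r$ as in Theorem~\ref{thm:facts}(3), and write $T=T\lfloor\{\rho\le r\}+T\lfloor\{\rho>r\}$.

(2) Let $h$ be the contraction, and take $P\in\I_{k+1}(K\times[0,1])$ from Theorem~\ref{thm:facts}(4).
Then $h_\#P\in\I_{k+1}^\cpt(U)$ has boundary $T-h_{1\#}T$.
Since $h_1$ is constant and $k\ge1$, locality gives $h_{1\#}T=0$.
\end{proof}

\subsection{The chain map $[\,\cdot\,]$}
For a Lipschitz simplex $\sigma:\triangle^k\to X$, one sets $[\sigma]=\sigma_\#\jump{\chi_{\triangle^k}}$; a point is sent to its Dirac mass.
By Stokes' formula on $\triangle^k$, which passes from smooth to Lipschitz functions by mollification, the linear extension is a chain map $S_\bullet^\Lip(X)\to\I_\bullet^\cpt(X)$ \cite[Section 2.2]{RS}.
The definition shows that it commutes with locally Lipschitz maps and that $\spt[c]\subset\im(c)$.
In degree $0$ it is surjective, and $[c](1)=\varepsilon(c)$.

\section{Comparing homologies by using the mapping cone}\label{sec:comparison}

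In the first two subsections, $X$ is any topological space.
All complexes are complexes of abelian groups and vanish in negative degrees.

\subsection{Complexes with supports}

\begin{definition}
A \emph{complex with supports} in $X$ is a chain complex $C$ together with a compact set $|c|\subset X$ for each chain $c$, such that
\[
|c|=\emptyset\iff c=0,\qquad |c-c'|\subset|c|\cup|c'|,\qquad |\pa c|\subset|c|.
\]
For open $U$, the chains with $|c|\subset U$ form a subcomplex $C(U)$.
We call $C$ \emph{excisive} if $C(V\cup W)/(C(V)+C(W))$ is acyclic for all open sets $V$ and $W$.
\end{definition}

The next lemma is the only local-to-global step in the paper.

\begin{lemma}\label{lem:split}
Let $C$ be excisive and let $k\ge0$.
Suppose that $H_{k-1}(C(V))=0$ for every open set $V$.
If $U$ is the union of a family of open sets $V_i$, then $H_k(C(U))$ is generated by the images of the groups $H_k(C(V_i))$.
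\end{lemma}

\begin{proof}
A cycle has compact support, so it suffices to treat finite families.
By induction on their size, it suffices to treat $U=V\cup W$.
Since $C$ is excisive, a $k$-cycle of $C(U)$ is homologous to a cycle $v+w$ with $v\in C_k(V)$ and $w\in C_k(W)$.
The $(k-1)$-cycle $\pa v=-\pa w$ is supported in $V\cap W$.
By assumption, it equals $\pa e$ for some $e\in C_k(V\cap W)$.
Then
\[
v+w=(v-e)+(w+e)
\]
is the sum of a cycle of $C(V)$ and a cycle of $C(W)$.
\end{proof}

\subsection{Local isomorphisms are isomorphisms}
Let $A$ and $B$ be complexes with supports in $X$.
Let $\eta:A\to B$ be a chain map with $|\eta a|\subset|a|$ for all $a$.

\begin{definition}\label{def:local}
Consider the following conditions on open sets $V\subset U$.
\begin{itemize}
\item[(I$_k$)] If $a$ is a $k$-cycle of $A(V)$ and $\eta a$ bounds in $B(V)$, then $a$ bounds in $A(U)$.
\item[(S$_k$)] Every $k$-cycle of $B(V)$ is homologous in $B(U)$ to the image under $\eta$ of a $k$-cycle of $A(U)$.
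\end{itemize}
We say that $\eta_\ast$ is \emph{locally injective} (resp.\ \emph{locally surjective}) in degree $k$ if every open neighborhood $U$ of every point $x$ contains an open neighborhood $V$ of $x$ satisfying (I$_k$) (resp.\ (S$_k$)).
\end{definition}

\begin{theorem}\label{thm:comparison}
Suppose that $A$ and $B$ are excisive, and that $\eta_\ast$ is locally injective and locally surjective in every degree.
Then $\eta_\ast:H_\ast(A(U))\to H_\ast(B(U))$ is an isomorphism for every open set $U$.
\end{theorem}

\begin{proof}
Let $C$ be the mapping cone of $\eta$, with the obvious supports:
\[
C_k=B_k\oplus A_{k-1},\qquad
\pa(b,a)=(\pa b+\eta a,\,-\pa a),\qquad
|(b,a)|=|b|\cup|a|.
\]
By the exact sequence
\begin{equation}\label{eq:cone}
H_{k+1}(C(U))\to H_k(A(U))\xrightarrow{\eta_\ast}H_k(B(U))\to H_k(C(U)),
\end{equation}
it suffices to show that every $C(U)$ is acyclic.
The complex $C$ is excisive.
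Indeed, $C(V\cup W)/(C(V)+C(W))$ is the mapping cone of the map between the corresponding quotients for $A$ and $B$, and these are both acyclic.

We prove by induction on $k$ that $H_k(C(U))=0$ for all open $U$.
This is trivial for $k=-1$.
Let $k\ge0$.
By Lemma~\ref{lem:split}, it is enough to find, for each $x\in U$, an open neighborhood $W\subset U$ of $x$ such that all $k$-cycles of $C(W)$ bound in $C(U)$.

Choose open sets $x\in W\subset V\subset U$ such that $V\subset U$ satisfies (S$_k$) and $W\subset V$ satisfies (I$_{k-1}$).
The latter condition is vacuous if $k=0$.
Let $(b,a)$ be a $k$-cycle of $C(W)$, so that $\pa a=0$ and $\eta a=-\pa b$.
By (I$_{k-1}$), we have $a=\pa a'$ with $a'\in A_k(V)$.
Then $b+\eta a'$ is a cycle of $B(V)$.
By (S$_k$),
\[
b+\eta a'=\pa b'+\eta a''
\]
for a chain $b'\in B_{k+1}(U)$ and a cycle $a''\in A_k(U)$.
Hence $(b,a)=\pa(b',\,a''-a')$, as required.
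\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be LLC and put $A=S_\bullet^\Lip(X)$.
Let $\eta:A\to B$ be either the inclusion into $B=S_\bullet(X)$ or the map $[\,\cdot\,]$ into $B=\I_\bullet^\cpt(X)$.
As supports, take $\im(c)$ for singular chains and $\spt T$ for currents.
Then $|\eta a|\subset|a|$, and $A$ and $B$ are excisive by Lemmas~\ref{lem:singular}(1) and~\ref{lem:current}(1).

Given an open set $U$ and $x\in U$, choose an open neighborhood $V$ of $x$ which is Lipschitz contractible in $U$.
For $k\ge1$, all $k$-cycles of $A(V)$ and of $B(V)$ bound in $U$, by Lemmas~\ref{lem:singular}(2) and~\ref{lem:current}(2).
This gives (I$_k$) and (S$_k$).
Condition (S$_0$) holds because $\eta$ maps $A_0(V)$ onto $B_0(V)$.
For (I$_0$), let $a\in A_0(V)$ satisfy $\eta a=\pa b$.
Then $\varepsilon(a)=0$: this is clear for singular chains, and for currents we have $\varepsilon(a)=\pa b(1)=b(1,1)=0$ by locality.
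So $a$ bounds in $A(U)$ by Lemma~\ref{lem:singular}(2).

Theorem~\ref{thm:comparison} now shows that $\eta_\ast$ is an isomorphism.
It is natural because $\eta$ commutes with locally Lipschitz maps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $H$ be $H_\ast^\Lip$ or $H_\ast^\IC$, and let $\alpha:H\to H_\ast^\sing$ be the natural isomorphism of Theorem~\ref{thm:main}.
For a continuous map $f:X\to Y$, put $H(f)=\alpha_Y^{-1}\circ H_\ast^\sing(f)\circ\alpha_X$.
By naturality, this is the usual map when $f$ is locally Lipschitz.
Functoriality and homotopy invariance are inherited from $H_\ast^\sing$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Relative and reduced homologies}
For a subset $Y\subset X$, each of the three complexes of $Y$ is a subcomplex of the corresponding complex of $X$.
If $X$ and $Y$ are both LLC, then Theorem~\ref{thm:main} and the five lemma identify the three relative homologies of $(X,Y)$.
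For nonempty LLC spaces the reduced homologies agree as well, by naturality with respect to the map to a point.

\subsection{Finite ranges of degrees}
Both \cite{RS} and \cite{Mi} also compare the homologies in one degree $m$, assuming that small cycles can be filled only up to that degree.
The same induction gives such a statement.

\begin{proposition}
Let $A$, $B$ and $\eta$ be as in Definition~\ref{def:local}, with $A$ and $B$ excisive.
Suppose that $\eta_\ast$ is locally surjective in degrees $\le m$ and locally injective in degrees $<m$.
Then $\eta_\ast:H_m(A(U))\to H_m(B(U))$ is surjective for every open set $U$.
It is bijective if $\eta_\ast$ is also locally injective in degree $m$.
\end{proposition}

\begin{proof}
The induction in the proof of Theorem~\ref{thm:comparison} gives $H_k(C(U))=0$ for all $k\le m$ and all open $U$.
Surjectivity follows from \eqref{eq:cone}.
Under the additional assumption, the open sets $V\subset U$ satisfying (I$_m$) cover $U$.
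By Lemma~\ref{lem:split}, the group $H_{m+1}(C(U))$ is generated by cycles $(b,a)$ supported in such sets.
For these cycles, $a$ bounds in $A(U)$.
Hence the first map in \eqref{eq:cone}, which is induced by $(b,a)\mapsto a$, vanishes for $k=m$.
\end{proof}

\end{document}
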